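# Extremal chains and the shape problem for set hitting times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T(\alpha)$ be the largest expected hitting time of a set of stationary measure at least $\alpha$ in a finite Markov chain. We strengthen the inequality of Griffiths, Kang, Oliveira and Patel to a sharp integral inequality. We show that birth-and-death chains are extremal, among all irreducible chains, for every monotone upper bound on $T(\alpha)$ in terms of other values of $T$. We then treat their open shape problem on $(0,1)$: we solve it up to universal constants and prove that its exact form is NP-hard.

## 1. Introduction

A *chain* is an irreducible continuous-time Markov chain on a finite set $\Omega$, with generator $Q$ and stationary law $\pi$. Reversibility is not assumed. With $\tau_A$ the hitting time of $A$, the *profile* of the chain is
$$T(\alpha)=\max\{\mathbb E_x\tau_A:\ x\in\Omega,\ \pi(A)\ge\alpha\},\qquad 0<\alpha<1 .$$
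This covers discrete time. A transition matrix $P$ has the same profile as the generator $P-I$. Conversely, for small $\delta>0$, the transition matrix $I+\delta Q$ has profile $T/\delta$.

### Previous results

Oliveira [2] and Peres and Sousi [3] showed that $T(\alpha)$, for $\alpha<1/2$, is comparable to the mixing time of a lazy reversible chain. Griffiths, Kang, Oliveira and Patel [1] proved that for $0<\alpha<\beta\le 1/2$,
$$T(\alpha)\le T(\beta)+\Big(\frac1\alpha-1\Big)T(1-\beta)\le\frac{T(\beta)}\alpha .\tag{$\star$}$$
Their proof of the first inequality works for all $\beta<1$.

They also solved the *shape problem* on $(0,1/2]$. The almost everywhere limits of the functions $T/T(1/2)$ there are the nonincreasing $f$ with $f(1/2)=1$ and $f(\alpha)\le1/\alpha$. On $(0,1)$ they found one further constraint: if $T(0.01)=99.9\,T(0.02)$, then $T(0.99)\ge0.1\,T(0.02)$. They left open the problem of finding all inequalities among the values of $T$, and all possible shapes, on $(0,1)$.

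Later work bounds $T(\varepsilon)-T(1-\varepsilon)$ using the relaxation time [4], treats stationary starting laws [5], and extends the comparison with mixing to general state spaces [6]. To my knowledge, [1] has remained the best result on inequalities among the values of $T$ alone.

### New results

**Theorem 1.** (a) For every chain and all $0<\alpha<\beta<1$,
$$T(\alpha)\le T(\beta)+\Big(\frac1\beta-1\Big)T(1-\beta)+\int_\alpha^\beta\frac{T(1-u)}{u^2}\,du.\tag{1}$$

(b) Let $0<\alpha<\beta<1/2$. Let $e:[\alpha,\beta]\to(0,\infty)$ be a nondecreasing right-continuous step function with no jump at $\beta$, and let $B$ satisfy
$$e(\beta)+\frac{\beta}{1-2\beta}\big(e(\beta)-e(\alpha)\big)<B\le 2e(\alpha).$$
Then some chain has $T(\beta)=B$, has $T(1-u)=e(u)$ on $[\alpha,\beta]$, and attains equality in (1).

The right side of (1) is the middle term of $(\star)$ minus the nonnegative quantity
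$$\int_\alpha^\beta\frac{T(1-\beta)-T(1-u)}{u^2}\,du.$$
By (b), throughout the stated range of data, no function of the same data gives a better bound.

Inequality (1) cannot be obtained by combining instances of $(\star)$. Consider the function equal to $10,8,2,1$ on $(0,\frac15]$, $(\frac15,\frac14]$, $(\frac14,\frac34]$, $(\frac34,1)$ respectively. It satisfies the first inequality of $(\star)$ for all $\alpha<\beta<1$. But (1) with $\alpha=\frac15$ and $\beta=\frac12$ would give $10\le 9$.

The next theorem identifies extremal chains for all bounds of this kind.

**Theorem 2.** For every chain and every $\alpha\in(0,1)$ there is a birth-and-death chain, with no more states, whose profile $T'$ satisfies
$$T'(\alpha)=T(\alpha),\qquad T'(u)\le T(u)\quad\text{for all }u\in(0,1).$$
Hence, if $\Phi$ is any order-preserving functional, the inequality $T(\alpha)\le\Phi(T)$ holds for all chains if and only if it holds for birth-and-death chains.

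The same method gives the general form of the isolated constraint in [1].

**Theorem 3.** For every chain and $0<\alpha<\beta\le1/4$,
$$T(\alpha)\le T(1-\beta+\alpha)+\Big(\frac1\alpha-1+\frac{\beta}{1-2\alpha-\beta}\Big)T(\beta).\tag{2}$$
If $\beta\le2\alpha$ and $0<t<1-\beta/(1-2\alpha-\beta)$, then chains with $T(\beta)=1$ and $T(1-\beta+\alpha)=t$ come arbitrarily close to equality.

In particular, $T(0.01)\ge99.9\,T(0.02)$ implies $T(0.99)\ge\frac{211}{240}T(0.02)$. The constant $211/240$, which replaces $0.1$, is optimal.

For the shape problem, call $f:(0,1)\to[0,\infty)$ a *limit profile* if it is nonincreasing, left-continuous, and an almost everywhere limit of profiles. By monotonicity, convergence then holds at every continuity point of $f$. Write $\alpha^{[c]}=c\alpha/(1-\alpha+c\alpha)$ for the number whose odds are $c$ times those of $\alpha$.

**Theorem 4.** Every limit profile satisfies (1). Conversely, let $f:(0,1)\to[0,\infty)$ be nonincreasing and satisfy (1), or just the first inequality of $(\star)$, for all $0<\alpha<\beta<1$. Then there is a limit profile $F$ with
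$$f(\alpha^{[2]})\le F(\alpha)\le 3f(\alpha^{[1/16]})\qquad\text{for all }\alpha\in(0,1).$$

**Theorem 5.** (a) It is NP-hard to decide whether a step function on $(0,1)$, given by rational breakpoints and values, is a limit profile.

(b) It is coNP-hard to decide whether an inequality $\sum_i c_iT(\alpha_i)\ge0$, with rational $c_i,\alpha_i$, holds for all chains.

The criterion of [1] on $(0,1/2]$ can be checked for a step function in polynomial time. So, unless P = NP, no criterion of that kind exists on $(0,1)$.

**Sources of ideas.** We work with Green densities, which are the scaled exit frequencies of Lovász and Winkler [7]. Lemma 6 is a discrete form of Kato's inequality [8]. Reduction to one dimension through level sets is in the spirit of Talenti [9]. Truncated Green functions are also used to bound hitting times in [10]. The chains of Section 5 generalise the L-shaped chains of [1].

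## 2. A variational formula

For $x\ne y$ let $J(x,y)=\pi(x)Q(x,y)$ be the stationary *flow*. A chain is specified by $\pi$ together with an irreducible flow whose inflow and outflow agree at each state. For $g:\Omega\to\mathbb R$ put $\pi(g)=\sum_x\pi(x)g(x)$ and
$$Dg(y)=\sum_{x\ne y}J(x,y)\big(g(y)-g(x)\big)=-\sum_x\pi(x)g(x)Q(x,y).$$
Since $\sum_yDg(y)=0$, we may define
$$\|g\|=\sum_y(Dg(y))_+=\tfrac12\sum_y|Dg(y)|.$$
This is a seminorm that vanishes on constants.

**Lemma 6.** For every real $s$, we have $\|(g-s)_+\|\le\|g\|$ and $\|\min(g,s)\|\le\|g\|$.

*Proof.* Let $w=(g-s)_+$. If $g(y)\le s$, then $Dw(y)\le0$. If $g(y)>s$, then $w(y)-w(x)\le g(y)-g(x)$ for all $x$, so $Dw(y)\le Dg(y)$. Thus $(Dw)_+\le(Dg)_+$. For the second claim use $\min(g,s)=s-(s-g)_+$. ∎

**Lemma 7.** $T(\alpha)=\max\{\pi(g):\ g\ge0,\ \|g\|\le1,\ \pi(g=0)\ge\alpha\}$. Moreover,
$$\pi(g)\le T(\alpha)\|g\|\quad\text{whenever }\pi(g=0)\ge\alpha.\tag{3}$$

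*Proof.* Let $g$ vanish on a nonempty set $A$, and let $h(y)=\mathbb E_y\tau_A$. Since $Qh=-1$ off $A$,
$$\pi(g)=-\sum_x\pi(x)g(x)Qh(x)=\sum_yDg(y)\,\mathbb E_y\tau_A.\tag{4}$$
As $h\ge0$, this gives (3).

Conversely, take $x\notin A$ and let $\pi(y)g(y)$ be the expected time spent at $y$ before $\tau_A$, starting from $x$. Then $g\ge0$, $g$ vanishes on $A$, and $\pi(g)=\mathbb E_x\tau_A$. By Dynkin's formula, $Dg=\delta_x-\nu$, where $\nu$ is the hitting distribution on $A$. So $\|g\|=1$. Now choose $x$ and $A$ optimally, or take $g=0$ if $T(\alpha)=0$. ∎

### Level sets

Fix $\alpha$ with $T(\alpha)>0$ and a maximiser $g$ in Lemma 7. Let its values be $0=s_0<s_1<\dots<s_n$, and put
$$r_i=s_i-s_{i-1},\qquad u_i=\pi(g<s_i)\qquad(1\le i\le n).$$
Then $\alpha\le u_1<\dots<u_n<1$ and
$$T(\alpha)=\sum_ir_i(1-u_i).\tag{5}$$
For an interval $I=\{j,\dots,k\}\subseteq\{1,\dots,n\}$, put $R_I=\sum_{i\in I}r_i$ and
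$$g_I=\sum_{i\in I}r_i\mathbf 1\{g\ge s_i\}=\min\{(g-s_{j-1})_+,R_I\}.$$
Lemma 6 gives $\|g_I\|\le1$. Also
$$\pi(g_I)=\sum_{i\in I}r_i(1-u_i),\qquad \pi(g_I=0)=u_j,\qquad \pi(g_I=R_I)=1-u_k.$$
Apply (3) to $g_I$ with $I=\{i:u_i\ge u\}$, and to $R_I-g_I$ with $I=\{i:u_i\le u\}$. For every $u\in(0,1)$ this gives
$$\sum_{u_i\ge u}r_i(1-u_i)\le T(u),\qquad \sum_{u_i\le u}r_iu_i\le T(1-u).\tag{6}$$

A drop in the profile produces an approximate indicator function of controlled seminorm.

**Lemma 8.** If $\alpha<\alpha'$ and $T(\alpha)-T(\alpha')\ge\Delta>0$, there is $v:\Omega\to[0,1]$ with
$$\pi(v=0)\ge\alpha,\qquad\pi(v=1)\ge1-\alpha',\qquad\|v\|\le(1-\alpha)/\Delta.$$

*Proof.* Let $I=\{i:u_i<\alpha'\}$. By (5) and (6), $\Delta\le\sum_{i\in I}r_i(1-u_i)\le(1-\alpha)R_I$. Take $v=g_I/R_I$. ∎

## 3. The inequalities and the comparison theorem

If $T(\alpha)=0$, then (1) and (2) are trivial, and the one-state chain proves Theorem 2. So assume $T(\alpha)>0$ and keep the notation above.

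**Proof of Theorem 1(a).** For $u_i<\beta$ we have
$$1-u_i=u_i\Big(\frac1\beta-1+\int_{u_i}^\beta \frac{du}{u^2}\Big).$$
Hence
$$\sum_{u_i<\beta}r_i(1-u_i)=\Big(\frac1\beta-1\Big)\sum_{u_i<\beta}r_iu_i+\int_\alpha^\beta\Big(\sum_{u_i\le u}r_iu_i\Big)\frac{du}{u^2}.\tag{7}$$
Bound both sums on the right by the second inequality in (6). By the first inequality in (6), the remaining terms of (5) total at most $T(\beta)$. ∎

**Proof of Theorem 2.** Define a birth-and-death chain on $\{0,\dots,n\}$ by
$$\pi'(i)=\pi(g=s_i),\qquad J'(i-1,i)=J'(i,i-1)=1/r_i.$$
For a function $\varphi$ on $\{0,\dots,n\}$, put $a_i=(\varphi(i)-\varphi(i-1))/r_i$ for $1\le i\le n$, and $a_0=a_{n+1}=0$. The seminorm of $\varphi$ in the new chain is
$$\|\varphi\|'=\tfrac12\sum_{i=0}^n|a_{i+1}-a_i|.$$

Write $a_i=\int_0^\infty(\mathbf 1\{a_i>t\}-\mathbf 1\{a_i<-t\})\,dt$, and split each of these level sets into maximal intervals. Each interval has two ends, so we obtain
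$$a=\sum_Ic_I\mathbf 1_I\qquad\text{with}\qquad\sum_I|c_I|=\|\varphi\|'.$$
Let $\tilde\varphi:\Omega\to\mathbb R$ equal $\varphi(i)$ on $\{g=s_i\}$. Then $\tilde\varphi=\varphi(0)+\sum_Ic_Ig_I$, so $\|\tilde\varphi\|\le\|\varphi\|'$. The law of $\tilde\varphi$ under $\pi$ is the law of $\varphi$ under $\pi'$. Lemma 7 therefore gives $T'\le T$ everywhere.

Finally, $\varphi(i)=s_i$ has $\|\varphi\|'=1$, has mean $T(\alpha)$, and vanishes on mass at least $\alpha$. So $T'(\alpha)\ge T(\alpha)$. The last assertion of the theorem follows from $T(\alpha)=T'(\alpha)\le\Phi(T')\le\Phi(T)$. ∎

**Proof of (2).** By $(\star)$ we have $T(\beta)>0$. Rescale time so that $T(\beta)=1$. Put
$$\psi(a)=\frac1a-1+\frac{\beta}{1-2a-\beta}.$$
On $(0,1/4]$ we have $\psi'\le-16+8<0$. With $y=1/\beta-3>0$, this gives
$$\psi(\alpha)\ge\psi(\beta)=2+y+1/y\ge4.$$

Let $I=\{i:u_i\le1-\beta\}$ and $I'=\{i:1-\beta<u_i<1-\beta+\alpha\}$. Let $X$ and $Y$ be their contributions to (5). By (6), the other terms total at most $T(1-\beta+\alpha)$. So it suffices to prove $X+Y\le\psi(\alpha)$.

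By (6), $R_I-X=\sum_{i\in I}r_iu_i\le1$. Since $u_i\ge\alpha$, it follows that $X\le1/\alpha-1$. Also $Y\le T(1-\beta)\le1$ and $Y\le\beta R_{I'}$. We may therefore assume $X>3$ and $Y>0$. Then $a=1/(X+1)$ lies in $[\alpha,1/4)$.

The function $g_I/R_I-g_{I'}/R_{I'}$ vanishes on the disjoint sets $\{g=0\}$ and $\{g_{I'}=R_{I'}\}$. Their total mass is at least $\alpha+(\beta-\alpha)=\beta$. By (3),
$$\frac X{R_I}-\frac Y{R_{I'}}\le\frac1{R_I}+\frac1{R_{I'}}.$$
Consequently
$$1-2a=\frac{X-1}{X+1}\le\frac{X-1}{R_I}\le\frac{Y+1}{R_{I'}}\le\beta+\frac\beta Y .$$
So $Y\le\beta/(1-2a-\beta)$, and $X+Y\le\psi(a)\le\psi(\alpha)$. ∎

## 4. Sharpness

We describe a birth-and-death chain by cutting $[0,1]$ at finitely many points and giving each cut a *resistance* $r>0$. The pieces are the states, their lengths are the stationary masses, and the flow across a cut is $1/r$ in each direction.

By (4), crossing a cut at $u$ from the adjacent state takes expected time $ru$ rightwards and $r(1-u)$ leftwards. The value $T(1-u)$ is the largest expected exit time from a *run* of consecutive states of total length at most $u$.

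**Proof of Theorem 1(b).** Normalise $e(\alpha)=1$, and write $e(u)=\sum_{u_i\le u}r_iu_i$ with $\alpha=u_1<\dots<u_k<\beta$ and $r_i>0$. The lower bound on $B$ is equivalent to
$$e(\beta)+(B-1)\frac{\beta}{1-\beta}<B.$$
So we can choose $b\in(\beta,1/2)$ such that $r=(B-1)/(1-b)$ satisfies $e(\beta)+rb\le B$. Take $0<\varepsilon<\min(\beta-u_k,\frac12-\beta)$. Cut at $u_1,\dots,u_k,b,1-\varepsilon$, with resistances $r_1,\dots,r_k,r,1/\varepsilon$.

A run of length at most $u\in[\alpha,\beta]$ is of one of three kinds:

- $[0,u_i]$ with $u_i\le u$, whose largest exit time is $e(u_i)$;
- a run inside $[\alpha,b]$, whose exit time is at most $e(\beta)-1+rb\le B-1\le1$;
- the last state, whose exit time is $1$.

Hence $T(1-u)=e(u)$.

The run $[u_k,1-\varepsilon]$ is longer than $1-\beta$. So the maximal runs of length at most $1-\beta$ are $[0,b]$ and $[b,1]$. Their largest exit times are $e(\beta)+rb\le B$ and $1+r(1-b)=B$. Hence $T(\beta)=B$.

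Reaching the first state from the last takes expected time $B+\sum_{i\le k}r_i(1-u_i)$. By the identity (7), this equals the right side of (1). ∎

**Sharpness in Theorem 3.** For small $\varepsilon>0$ put $a=\alpha+\varepsilon$ and $b=\beta-\varepsilon$. Cut at $a$, $1-b$ and $1-\varepsilon$, with resistances $1/a$, $1/(1-2a-b)$ and $t/\varepsilon$.

The maximal runs of length at most $1-\beta$ are the first state, the second state, and the last two states together. Their largest exit times are $1$, $1$ and $t+b/(1-2a-b)<1$. So $T(\beta)=1$.

Since $\beta-\alpha\le\alpha$, only the last state has length at most $\beta-\alpha$. So $T(1-\beta+\alpha)=t$. Finally,
$$T(\alpha)\ge t+\frac{1-a}a+\frac b{1-2a-b},$$
which tends to $t+\psi(\alpha)$ as $\varepsilon\to0$. ∎

## 5. The shape problem up to constants

We prove Theorem 4. Inequality (1) passes to a limit profile by bounded convergence when $\alpha$, $\beta$ and $1-\beta$ are continuity points. The general case follows by approaching $\alpha$ and $\beta$ from the left.

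For the converse, put $x_k=2^k/(1+2^k)$ for $k\in\mathbb Z$. Then $1-x_k=x_{-k}$ and $1/x_k-1=2^{-k}$. Fix a large integer $n$ and set $f_k=f(x_k)+(1-x_k)/n$. This sequence is positive and strictly decreasing. The hypothesis on $f$, together with $x_{k+1}-x_k\le2^{-k}x_{k+1}$, gives
$$f_k-f_{k+1}\le2^{-k}f_{-k-1}.\tag{8}$$
We construct a chain with
$$f_l\le T(x_l)\le3f_{l-3}\qquad(|l|\le n-2).\tag{9}$$

**Construction.** For $-n\le k<n$ put
$$d_k=f_k-f_{k+1},\qquad\lambda_k=\frac1{2f_{-k-1}}.$$
Put also $d_n=f_n$ and $\lambda_n=\lambda_{n+1}=0$. The $\lambda_k$ are nonincreasing. By (8), $\sum_{i=k}^n\lambda_id_i<2^{-k}=(1-x_k)/x_k$. So we can define $c_k>0$ by
$$c_kd_k+x_k\sum_{i=k}^n\lambda_id_i=1-x_k\qquad(|k|\le n).\tag{10}$$

The states are $-n-1,\dots,n$, with $\pi\{i:i<k\}=x_k$ for $|k|\le n$. For $|k|\le n$ and $i<k$, set
$$J(i,k)=\pi(i)(\lambda_k-\lambda_{k+1})+c_k\mathbf 1\{i=k-1\},\qquad J(k,k-1)=x_k\lambda_k+c_k.$$
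All other flows are zero. The flows into and out of each set $\{i<k\}$ agree, so this defines a chain with stationary law $\pi$.

**Lower bound.** Let $d_k'=\mathbb E_k\tau_{\{k-1\}}$, and let $h$ be the expected hitting time of $\{i<k\}$. Downward steps have size one, so $h(j)=d'_k+\dots+d'_j$ for $j\ge k$. The identity $\pi(Qh)=0$ reads
$$1-x_k=\sum_{i<k\le j}J(i,j)h(j)=c_kd'_k+x_k\sum_{i=k}^n\lambda_id'_i .$$
This is the triangular system (10), so $d'=d$. Hence $T(x_k)\ge h(n)=f_k$.

**Upper bound.** From any state below $j$, the chain jumps into $\{i\ge j\}$ at rate at least $\lambda_j$. So if $A\supseteq\{j,\dots,k\}$ with $-n\le j\le k<n$, then
$$\max_x\mathbb E_x\tau_A\le\frac1{\lambda_j}+\sum_{i>k}d_i=2f_{-j-1}+f_{k+1}.\tag{11}$$
Let $\pi(A)\ge x_l$. There are four cases.

- If $l\le0$, the states outside $\{l-2,\dots,1-l\}$ have mass $2x_{l-2}<x_l$. So $A$ contains a state in this range, and (11) gives the bound $3f_{l-2}$.
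- If $l=1$, use $T(x_1)\le T(x_0)\le3f_{-2}$.
- If $l=2$, then $A$ meets $\{-1,0\}$, which has mass $1/3>1-x_2$. So (11) gives $3f_{-1}$.
- If $l\ge3$, every $i\in\{1-l,\dots,l-2\}$ satisfies $1/\pi(i)=2^{-i}+3+2^{i+1}<1+2^l$. So $A$ contains all these states, and (11) gives $3f_{l-2}$.

This proves (9).

Let $n\to\infty$. By Helly's selection theorem, a subsequence of these profiles converges almost everywhere to a limit profile $F$. For $x_k<\alpha\le x_{k+1}$,
$$f(\alpha^{[2]})\le f(x_{k+1})\le F(\alpha)\le3f(x_{k-3})\le3f(\alpha^{[1/16]}).\qquad∎$$

## 6. The exact problem is hard

We reduce from PARTITION, which is NP-complete [11]. An instance consists of positive integers $a_1,\dots,a_n$ with sum $2s$, where $n\ge2$ and $s$ is an integer. It is *solvable* if some subfamily has sum $s$.

Put $M=2s+1$, $K=M^{n+1}$ and $W=10nK$. Define $m=7n$ *weights* $w_1,\dots,w_m$ of two types:

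- the *items* $W+M^i$ and $W+M^i+a_i$, for $1\le i\le n$;
- the *fillers* $W+jK$, for $1\le j\le5n$.

These are distinct integers in $(W,3W/2]$. Let $\Sigma$ be their sum. Let $F_0$ be the set of the $n$ heaviest fillers, and split the other fillers into sets $F_1,F_2$ of size $2n$. Writing $w(\cdot)$ for total weight, put
$$H=nW+\sum_{i=1}^nM^i+s,\qquad w_0=H+\max\{w(F_1),w(F_2)\}<\Sigma.$$

If the instance is solvable, the items split into two sets $S_1,S_2$, each of size $n$ and weight $H$. Then $w_0$ is a subset sum of $w_1,\dots,w_m$. Conversely, if $w_0$ is such a subset sum, reduction modulo $M$ shows that the instance is solvable.

For a scale $\varepsilon>0$, to be chosen later, put
$$\eta=\frac{\varepsilon}{20(m+2)^2},\qquad\beta=\varepsilon(\Sigma+W/2),\qquad\gamma=1-0.9\,\varepsilon W.$$
The next lemma extracts a solution from a chain with any number of states.

**Lemma 9.** Assume $\beta\le1/8$. Suppose a chain carries functions $v_0,\dots,v_m:\Omega\to[0,1]$ with
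$$\pi(v_j=1)\ge\varepsilon w_j-\eta,\qquad\pi(v_j>0)\le\varepsilon w_j+\eta,\qquad\sum_j\|v_j\|\le\kappa.$$
If $\kappa T(\beta)<1/2$ and $2^{m+1}\kappa T(\gamma)\le\eta$, then the instance is solvable.

*Proof.* Let $Z$ be the set where some $v_j$ lies in $(0,1)$. Then $\pi(Z)\le2(m+1)\eta$. The rest of $\Omega$ splits into *cells*
$$C_\omega=\{v_j=\omega_j\text{ for all }j\},\qquad\omega\in\{0,1\}^{m+1}.$$
Put $\phi_\omega=(1-\sum_j|v_j-\omega_j|)_+$. This function equals $1$ on $C_\omega$ and $0$ on every other cell. Each $|v_j-\omega_j|$ is $v_j$ or $1-v_j$, so $\|\phi_\omega\|\le\kappa$ by Lemma 6.

Call a cell *light* if its mass is at most $0.8\,\varepsilon W$, and *heavy* otherwise. For a light cell, $\pi(\phi_\omega=0)\ge\gamma$, so (3) gives $\pi(C_\omega)\le\kappa T(\gamma)$. Thus the light cells have total mass at most $\eta$.

Let $B_j$ be the union of the heavy cells with $\omega_j=1$. Then
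$$|\pi(B_j)-\varepsilon w_j|\le\zeta:=(2m+4)\eta,\qquad\text{where }(m+1)\zeta<\varepsilon/10.$$
For $j\ge1$ we get $0<\pi(B_j)<1.6\,\varepsilon W$, so $B_j$ is a single heavy cell. These $m$ cells are distinct because the $w_j$ are distinct integers.

Suppose $B_0$ contains another heavy cell. Then $\phi_{(0,\dots,0)}$ vanishes on mass at least $\varepsilon\Sigma-m\zeta+0.8\,\varepsilon W\ge\beta$. Its mean is at least $1-\sum_j\pi(v_j>0)\ge1-2\beta>1/2$. This contradicts (3), since $\kappa T(\beta)<1/2$.

So $B_0=\bigcup_{j\in S}B_j$ for some $S\subseteq\{1,\dots,m\}$. Then $\varepsilon|w_0-\sum_{j\in S}w_j|\le(m+1)\zeta<\varepsilon$, and hence $w_0=\sum_{j\in S}w_j$. ∎

### Proof of Theorem 5(b)

The quantity $\kappa=2(m+1)\beta^2/\eta$ is proportional to $\varepsilon$. Choose $\varepsilon$ so that $\kappa=1/4$. Since $\beta\ge\eta$, we then have $\beta\le1/8$. Put $\alpha_j=\varepsilon w_j$ and consider the inequality
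$$\sum_{j=0}^m\alpha_jT(\alpha_j)\le(m+1-\eta)\,T(\beta)+2^{m+1}T(\gamma).\tag{12}$$
Its data are computable in polynomial time. We show that it fails for some chain exactly when the instance is solvable.

Suppose the instance is solvable. Take a star with leaves of masses $\alpha_1,\dots,\alpha_m$, and with flow $\alpha_j$ in each direction between leaf $j$ and the centre. Then $T(\beta)=1$ and $T(\gamma)=0$. By (4), a nonempty proper subset $A$ of the leaves is hit from the centre in expected time $(1-\pi(A))/\pi(A)$. From a leaf outside $A$ the expected time is therefore $1/\pi(A)$. So $T(\alpha_j)\ge1/\alpha_j$ for $0\le j\le m$, and (12) fails.

Conversely, suppose (12) fails for some chain. By $(\star)$, $T(u)\le T(\beta)/u$ for $u<\beta$. So $T(\beta)>0$, and we normalise $T(\beta)=1$. Each term on the left of (12) is at most $1$. Hence each exceeds $1-\eta$, and $2^{m+1}T(\gamma)<\eta$. Therefore
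$$T(\alpha_j)-T(\alpha_j+\eta)\ge\frac{1-\eta}{\alpha_j}-\frac1{\alpha_j+\eta}\ge\frac\eta{2\beta^2}.$$
For each $j$, take $v$ from Lemma 8 and set $v_j=1-v$. These functions satisfy the hypotheses of Lemma 9, so the instance is solvable. ∎

### Proof of Theorem 5(a)

Put $\theta=1/(5n)$ and $\kappa=4mW+20/\theta$. Choose $\varepsilon$ so that $\beta=\theta/(4\kappa)$. Then $\beta/\theta\le\theta/80$.

**Step 1: two chains.** Both chains have a centre $o$ of mass $1-\varepsilon\Sigma$ and three *petals* $P_0,P_1,P_2$. A petal is a sequence of states that forms a directed cycle together with $o$. The flow is $\theta$ around $P_0$ and $1$ around each of $P_1,P_2$. A state of weight $w$ has mass $\varepsilon w$.

The petal $P_0$ consists of the fillers in $F_0$. For $i=1,2$, the petal $P_i$ consists, in order, of a set $Y_i$ of $2n-1$ fillers from $F_i$, a *block* of total weight $H$, and the remaining filler of $F_i$. The order of the fillers is fixed arbitrarily.

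In the chain $\mathcal X_0$, each block is a single state. If the instance is solvable, we also define a chain $\mathcal X$, in which the block of $P_i$ consists of the $n$ items of $S_i$.

A *segment* is a set of consecutive states in a petal. Its *duration* is the expected time to traverse it, which is its mass divided by the flow. We use three facts:

- every duration is at most $\beta/\theta$;
- each state of $P_0$ has longer duration than the whole of $P_1$ or $P_2$, since $5nW>3n\cdot\frac32W$;
- $\pi(Y_i)\ge\pi(P_0)$, since $2n-1\ge\frac32n$.

**Step 2: hitting times.** Let $A$ be nonempty with $o\notin A$. Let $q(A)$ be the total flow of the petals that meet $A$. Let $\bar A$ consist of $A$ and all states that come after a state of $A$ in their petal. Let $\ell(A)$ be the longest duration of a final segment of a petal disjoint from $A$, or $0$ if there is none.

Identity (4) with $g=\mathbf 1_{\Omega\setminus\bar A}$ gives $\mathbb E_o\tau_A=(1-\pi(\bar A))/q(A)$. This exceeds every duration, so
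$$V(A):=\max_x\mathbb E_x\tau_A=\frac{1-\pi(\bar A)}{q(A)}+\ell(A),\qquad\Big|V(A)-\frac1{q(A)}\Big|\le\frac\theta{80}.\tag{13}$$

The possible values of $q(A)$ are $\theta,1,1+\theta,2,2+\theta$. Their reciprocals differ by at least $\theta/5$. Sets containing $o$ are hit in expected time at most $\theta/80$. So for $\alpha\le\varepsilon\Sigma$, an optimal set for $T(\alpha)$ avoids $o$, and it minimises $q$ among the sets of mass at least $\alpha$ that avoid $o$.

Filling the gaps of $A$ within a petal does not change $V(A)$. So an optimal set of maximal mass meets each petal in a segment, possibly empty.

**Step 3: the step function.** For $\alpha\le\varepsilon\Sigma$, let $f(\alpha)$ be the profile of $\mathcal X_0$. For $\alpha>\varepsilon\Sigma$, let $f(\alpha)$ be the maximum of:

- zero;
- the numbers $\varepsilon w_j$ with $j\ge1$ and $\varepsilon w_j\le1-\alpha$;
- the durations of the segments of $P_0$ of mass at most $1-\alpha$.

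By Step 2, $f$ is computable in polynomial time, by listing triples of segments and using (13). We show that $f$ is a limit profile exactly when the instance is solvable.

**Step 4: if the instance is solvable, $f$ is the profile of $\mathcal X$.** For $\alpha>\varepsilon\Sigma$, every admissible set contains $o$. So $T(\alpha)$ is the longest duration of a segment of mass at most $1-\alpha$, or zero if there is none. A segment of $P_1$ or $P_2$ with two or more states has greater mass and shorter duration than a single state of $P_0$, so it can be ignored. Hence $T(\alpha)=f(\alpha)$.

For $\alpha\le\varepsilon\Sigma$, let $A$ be an optimal set of maximal mass. We claim that $A$ contains all or none of each block. Suppose it contains some but not all items of $P_i$.

*Case 1: $A$ misses $Y_i$.* Then $A\cap P_i$ has at most $n$ states, so its mass is at most $\pi(P_0)$. If $A$ misses $P_0$, replace $A\cap P_i$ by $P_0$. Otherwise replace $A\cap P_0$ by $Y_i$. Either change lowers $q$ without lowering the mass, contradicting Step 2.

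*Case 2: $A$ meets $Y_i$.* Then the segment $A\cap P_i$ misses the last two states of $P_i$. Extend it to the end of $P_i$, and remove the last state of $P_0$ if it lies in $A$. The mass strictly increases. Neither $q(A)$ nor $\bar A$ increases. By the second fact in Step 1, $\ell(A)$ does not decrease. So $V(A)$ does not decrease, contradicting the choice of $A$.

This proves the claim. For sets containing all or none of each block, the mass and the value (13) are the same in $\mathcal X$ and $\mathcal X_0$. So $T(\alpha)=f(\alpha)$ here too.

**Step 5: if $f$ is a limit profile, the instance is solvable.** For $1\le j\le m$, the function $f$ drops by at least $\varepsilon$ at $1-\varepsilon w_j$.

It also drops by at least $\theta/10$ at $\varepsilon w_0$, the mass of the heaviest petal. Indeed, that petal has $q=1$, while any heavier set avoiding $o$ has $q\ge1+\theta$, so (13) applies.

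Finally, $f$ is continuous at $\beta$ and $\gamma$, with $\kappa f(\beta)\le\kappa\beta/\theta=1/4$ and $f(\gamma)=0$.

A profile $T$ far enough along a sequence converging to $f$ therefore satisfies $\kappa T(\beta)<1/2$ and $2^{m+1}\kappa T(\gamma)\le\eta$, as well as
$$T(1-\varepsilon w_j-\eta)-T(1-\varepsilon w_j+\eta)\ge\varepsilon/2\qquad(1\le j\le m),$$
$$T(\varepsilon w_0-\eta)-T(\varepsilon w_0+\eta)\ge\theta/20 .$$
Lemma 8 turns the first $m$ drops into functions $v_j$ with $\|v_j\|\le4W$. It turns the last into a function $v$, and $v_0=1-v$ has $\|v_0\|\le20/\theta$. These functions satisfy the hypotheses of Lemma 9, so the instance is solvable. ∎

The function $f$ is positive and continuous at $1/2$. So Theorem 5(a) also holds with the normalisation $T/T(1/2)$ used in [1].
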